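\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\haken}{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A trace argument for Killing spinors with $4$-fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C27, 81T30}

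\begin{abstract}
Agricola and Friedrich found, by computer algebra, a $7$-dimensional family of
torsion and flux forms solving the Killing equation of supergravity on any
$3$-Sasakian $7$-manifold, and a $10$-dimensional family on the Aloff-Wallach
space $N(1,1)$. We prove both theorems by hand, for all coupling parameters and
with all assertions on the constraints $\T\cdot\Psi=0$ and $\F\cdot\Psi=0$. When
the forms are described by their action on spinors, the Killing equation becomes
$B-(\tr B)\,\Id=C$ for a symmetric endomorphism $B$, and is solved by taking the
trace.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\noindent
Let $(M^7,g)$ be a connected Riemannian spin manifold with a real spinor field
$\Psi$, and fix $(p,q)\in\R^2$. A torsion $3$-form $\T$ and a flux $4$-form $\F$
solve the Killing equation of supergravity if, for all vectors $X$,
\begin{equation}\label{K}
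\nabla^g_X\Psi+\frac14\,(X\haken\T)\cdot\Psi+p\,(X\haken\F)\cdot\Psi
+q\,(X\wedge\F)\cdot\Psi\ =\ 0 .
\end{equation}
The main result of Agricola and Friedrich \cite[Theorem 2.1]{AF03} attaches a
$7$-dimensional family of solutions to a Riemannian Killing spinor on a
$3$-Sasakian manifold, and determines the members with $\T\cdot\Psi=0$ or
$\F\cdot\Psi=0$. Its companion \cite[Theorem 4.1]{AF03} does the same with a
$10$-dimensional family for two-parameter metrics on the Aloff-Wallach space.
Their proofs expand $\T$ and $\F$ in bases of invariant forms and solve the
resulting systems, in $20$ and $26$ unknowns, by computer. We know of no other
proof. The later work of Puhle \cite{Pu} treats the same equation under a
different ansatz, in which $\T$ is a multiple of a parallel characteristic torsion.

This note removes the two linear systems. In dimension seven, a $3$-form or a
$4$-form is the same thing as a traceless symmetric endomorphism of the spinors,
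and $\Psi^\perp$ is a copy of the tangent space. Hence symmetric endomorphisms
$A,B$ of the tangent space define a $4$-form $\F_A$ and a $3$-form $\T_B$. If
$\nabla^g_X\Psi=S(X)\cdot\Psi$ with $S$ symmetric, equation \eqref{K} for these
forms reads
\[
B-(\tr B)\,\Id\ =\ 8\,S+4(p+q)\,A+4(p-q)(\tr A)\,\Id .
\]
Thus $A$ is free and determines $B$, and both constraints are conditions on
$\tr A$. The dimensions $7=6+1$ and $10=6+4$ count the symmetric endomorphisms of
$\R^3\oplus\C^2$ that commute with $\SU(2)$ and with $S^1$. The argument uses
neither the decomposition of forms under $\G_2$ nor an existence theorem for
connections with torsion, and no result of \cite{AF03} is assumed.

Several ingredients have appeared before. The case $\F=0$ is the characteristic
connection of a cocalibrated $\G_2$-structure, due to Friedrich and Ivanov (see
\cite{FI}, and \cite{AF04} for the present examples). The description of
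$\G_2$-structures by the endomorphism $S$ is developed in \cite{ACFH}. Encoding
forms by symmetric tensors is customary in $\G_2$-geometry (see \cite{Br}) and in
flux compactifications (see \cite{KMT}), where it is done by contraction with the
$\G_2$-form. Closest to our argument are two observations of Agricola and
Friedrich themselves. In \cite[Section 5]{AF03} they display their solutions for
$4p=3q$ as block matrices on the spinors, and they note the contracted equation
\eqref{Dirac} below. In \cite[Section 4]{AF10} they derive $S$, for one particular
spinor, from the eigenvalues of a known torsion form. Our step is to take the
block matrices as the \emph{definition} of the unknown forms.

Section 2 contains the algebra and the main theorem. Sections 3 and 4 treat
nearly parallel $\G_2$-manifolds and the Aloff-Wallach space. Section 5 comments
on the couplings $4p=3q$ and $p=0$.

\section{Torsion and Flux Forms on $3$-Sasakian Manifolds}\noindent
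Let $\Delta_7=\R^8$ be the real spin representation. Vectors act
skew-symmetrically with $X\cdot X=-|X|^2$, the volume form acts as $\pm1$, and
the even Clifford algebra is mapped isomorphically onto $\mathrm{End}(\Delta_7)$
(see \cite[Chapter I]{LM}). Forms of degree $0,3,4$ act symmetrically, and those
of degree $1,2,5,6$ skew-symmetrically. A monomial of degree four anticommutes
with each of its factors, so it is traceless. Multiplication by the volume form
exchanges the degrees three and four. Consequently, \emph{every traceless
symmetric endomorphism of $\Delta_7$ is the action of exactly one $4$-form and of
exactly one $3$-form}. For a $3$-form $\T$ and a $4$-form $\F$, the Clifford
relations give
\begin{equation}\label{Cl}
-2\,X\haken\T=\T\cdot X+X\cdot\T,\quad
2\,X\haken\F=\F\cdot X-X\cdot\F,\quad
2\,X\wedge\F=\F\cdot X+X\cdot\F .
\end{equation}

Fix a unit spinor $\Psi$. The map $X\mapsto X\cdot\Psi$ is an isometry of $\R^7$
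onto $\Psi^\perp$. For a symmetric endomorphism $A$ of $\R^7$, let $\T_A$ be the
$3$-form and $\F_A$ the $4$-form acting by
\begin{equation}\label{def}
\Psi\ \longmapsto\ -(\tr A)\,\Psi,\qquad X\cdot\Psi\ \longmapsto\ A(X)\cdot\Psi .
\end{equation}
These are precisely the $3$- and $4$-forms having $\Psi$ as an eigenvector.

\begin{prop}\label{alg}
Let $S$ be a symmetric endomorphism of $\R^7$. For every symmetric $A$ there is
exactly one $3$-form $\T$ which, together with $\F=\F_A$, satisfies
\begin{equation}\label{Kalg}
\Big(S(X)+\frac14\,X\haken\T+p\,X\haken\F+q\,X\wedge\F\Big)\cdot\Psi\ =\ 0
\qquad\text{for all }X\in\R^7 .
\end{equation}
It depends affinely on $A$, and
\begin{equation}\label{eig}
\F\cdot\Psi=-(\tr A)\,\Psi,\qquad
\T\cdot\Psi=\frac43\,\big(\tr S+(4p-3q)\tr A\big)\,\Psi .
\end{equation}
If $p\neq0$, then \eqref{Kalg} has no other solutions $(\T,\F)$.
\end{prop}

\begin{proof}
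Take $\T=\T_B$, and write $a=\tr A$, $b=\tr B$. By \eqref{Cl} and \eqref{def},
the left side of \eqref{Kalg} is
\[
\Big(S-\frac18\,(B-b\,\Id)+\frac p2\,(A+a\,\Id)+\frac q2\,(A-a\,\Id)\Big)(X)\cdot\Psi .
\]
It vanishes for all $X$ if and only if
\begin{equation}\label{B}
B-b\,\Id\ =\ C\ :=\ 8\,S+4(p+q)\,A+4(p-q)\,a\,\Id .
\end{equation}
The trace of this equation is $-6b=\tr C=8\tr S+8(4p-3q)\,a$. Hence \eqref{B} has
the unique solution $B=C-\frac16(\tr C)\,\Id$. This proves existence and \eqref{eig}.

Now let $(\T,\F)$ be any solution. On monomials of degree $k$ one sees that
$\sum e_i\cdot(e_i\haken\alpha)=k\,\alpha$ and
$\sum e_i\cdot(e_i\wedge\alpha)=(k-7)\,\alpha$. Setting $X=e_i$ in \eqref{Kalg},
multiplying by $e_i$ and summing therefore gives
\begin{equation}\label{Dirac}
\frac34\,\T\cdot\Psi+(4p-3q)\,\F\cdot\Psi\ =\ (\tr S)\,\Psi .
\end{equation}
If $\F=\F_A$, then $\Psi$ is thus an eigenvector of $\T$, so $\T$ is the form
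found above. Finally, take the scalar product of \eqref{Kalg} with $\Psi$. The
terms of degree $1,2,5$ drop out, and by \eqref{Cl} there remains
$p\,\langle\F\cdot\Psi,X\cdot\Psi\rangle=0$. For $p\neq0$ this means that
$\F\cdot\Psi\in\R\Psi$, that is, $\F=\F_A$ for some $A$.
\end{proof}

\begin{cor}\label{count}
Let $\Psi$ be a unit spinor field on $M^7$ with $\nabla^g_X\Psi=S(X)\cdot\Psi$,
where $S$ is symmetric and $\tr S$ is a non-zero constant. Let $\A$ be a
$d$-dimensional real vector space of symmetric endomorphism fields of constant
trace, with $\Id\in\A$. Then $\A$ parametrizes a $d$-dimensional affine space of
solutions $(\T,\F)$ of \eqref{K}, and in this space:
\begin{enumerate}
\item[(a)] $\F\cdot\Psi=0$ defines an affine subspace of dimension $d-1$;
\item[(b)] if $4p\neq3q$, then $\T\cdot\Psi=0$ defines an affine subspace of
dimension $d-1$;
\item[(c)] if $4p=3q$, then $\T\cdot\Psi=\frac43(\tr S)\,\Psi\neq0$ throughout.
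\end{enumerate}
No solution satisfies both $\T\cdot\Psi=0$ and $\F\cdot\Psi=0$.
\end{cor}

\begin{proof}
Apply Proposition \ref{alg} at each point. The map $A\mapsto(\T,\F_A)$ is affine
and injective, and the trace is a non-zero linear function on $\A$. So (a)--(c)
follow from \eqref{eig}. The last assertion follows from \eqref{Dirac}.
\end{proof}

\begin{NB}\label{inv}
The map $A\mapsto(\T,\F_A)$ commutes with every subgroup of $\Spin(7)$ fixing
$\Psi$ and $S$. Hence invariant endomorphisms give invariant solutions, and for
$p\neq0$ they give all of them.
\end{NB}

\noindent
Now let $M^7$ be $3$-Sasakian, with contact forms $\eta_1,\eta_2,\eta_3$ and
orthonormal Reeb fields $\xi_1,\xi_2,\xi_3$ (see \cite[Section 2]{AF10}). The
Sasakian condition says that
\begin{equation}\label{Sas}
\nabla^g_X\eta_i=\frac12\,X\haken d\eta_i,\qquad
\nabla^g_X d\eta_i=2\,\eta_i\wedge X .
\end{equation}
At each point, the stabilizer of the forms $\eta_i,d\eta_i$ is $\SU(2)$. It fixes
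the Reeb vectors and acts in the standard way on their orthogonal complement, the
horizontal space $\C^2$. The horizontal parts $\Phi_i$ of the $d\eta_i$ are a
basis of the invariant $2$-forms on $\C^2$. Thus the invariant $3$- and $4$-forms
have the bases
\begin{equation}\label{forms}
\eta_i\wedge\Phi_j,\ \ \eta_1\wedge\eta_2\wedge\eta_3\qquad\text{and}\qquad
\eta_i\wedge\eta_j\wedge\Phi_k\ \ (i<j),\ \ \Phi_1\wedge\Phi_1 .
\end{equation}
As in \cite{AF03}, a Riemannian Killing spinor on $M^7$ is a solution of
$\nabla^g_X\Psi=\frac12X\cdot\Psi$.

\begin{thm}[{\cite[Theorem 2.1]{AF03}}]\label{main}
Let $\Psi\neq0$ be a Riemannian Killing spinor on a $3$-Sasakian manifold $M^7$,
and let $(p,q)\in\R^2$ be arbitrary.
\begin{enumerate}
\item The contact structures and $\Psi$ define a $7$-dimensional affine space of
solutions $(\T,\F)$ of \eqref{K}. Its members with $\F\cdot\Psi=0$ form a
$6$-dimensional affine subspace. So do its members with $\T\cdot\Psi=0$ if
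$4p\neq3q$, whereas for $4p=3q$ all members satisfy
$\T\cdot\Psi=\frac{14}3\,\Psi$. The two constraints never hold together.
\item If $\Psi$ is $\SU(2)$-invariant, as it is in \cite{AF03}, these solutions
are combinations of the forms \eqref{forms} with constant coefficients. For
$p\neq0$ no other such combination is a solution.
\end{enumerate}
\end{thm}

\begin{proof}
The length of $\Psi$ is constant, and we scale it to one. Part (1) is Corollary
\ref{count} for $S=\frac12\,\Id$ and the $7$-dimensional space
\[
\A\ =\ \Big\{\,c\,\Id+\sum_{i,j=1}^3c_{ij}\,\eta_i\otimes\xi_j\ :\
c\in\R,\ c_{ij}=c_{ji}\in\R\,\Big\}.
\]
Since $\C^2$ is irreducible over $\R$, the values of $\A$ at a point are exactly
the $\SU(2)$-invariant symmetric endomorphisms. By Remark \ref{inv}, part (2)
follows once we know that each coefficient $h$ of $\T$ or $\F$ in the bases
\eqref{forms} is constant. The function $h$ is built algebraically from
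$\Psi,\eta_i,d\eta_i$. By \eqref{Sas} and $\nabla^g_X\Psi=\frac12X\cdot\Psi$, so
is the $1$-form $dh$. It is therefore $\SU(2)$-invariant, $dh=\sum h_i\,\eta_i$.
The horizontal part of $d(dh)=0$ reads $\sum h_i\,\Phi_i=0$, whence $dh=0$.
\end{proof}

\begin{NB}
If $M^7$ is compact, simply connected and not the round sphere, its Killing
spinors form a $3$-dimensional space and are all $\SU(2)$-invariant (see
\cite{FK}, \cite{Ba93} and \cite[Section 6]{AF10}). On the sphere they span every
fibre, so some are not invariant. Part (1) covers these as well. Part (2) cannot
extend to them: the solution with $\F=0$ is $\T=-\frac23\,\T_{\Id}$, which has
$\R\Psi$ as an eigenspace and hence is invariant only if $\Psi$ is.
\end{NB}

\section{Torsion and Flux Forms on Nearly Parallel $\G_2$-Manifolds}\noindent
A nearly parallel $\G_2$-structure of scalar curvature $168$ is given by a unit
spinor with $\nabla^g_X\Psi=X\cdot\Psi$. Its $3$-form $\omega^3$ acts as $-7$ on
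$\Psi$ and as $1$ on $\Psi^\perp$ (see \cite{FKMS}). We fix the sign of the Hodge
operator so that a $3$-form and its dual act alike on spinors. Then
$\omega^3=\T_{\Id}$ and $*\omega^3=\F_{\Id}$. Formula \eqref{B} with $S=\Id$ and
$A=f\,\Id$ yields the line of solutions studied in \cite[Section 3]{AF03}.

\begin{cor}
For $f\in\R$ and $\F=f\,{*\omega^3}$, the only solution of \eqref{K} is
\[
\T\ =\ -\frac43\,\big(1+(4p-3q)f\big)\,\omega^3 .
\]
\end{cor}

\section{Torsion and Flux Forms on the Aloff-Wallach Space}\noindent
We first recall the metrics and the spinor considered in \cite{AF03}. Let
$N(1,1)=\SU(3)/S^1$, where $S^1=\{\diag(z,z,z^{-2})\}$. With respect to
$\beta(X,Y)=-\frac12\tr(XY)$, the isotropy algebra has the orthogonal complement
\[
\m\ =\ \su(2)\oplus\C^2\ =\ \left\{\begin{bmatrix}u&v\\-v^*&0\end{bmatrix}\ :\
u\in\su(2),\ v\in\C^2\right\},
\]
on which $z\in S^1$ acts by $(u,v)\mapsto(u,z^3v)$. For $s,y>0$, the invariant
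metric $g_{s,y}$ has the orthonormal basis
\begin{gather*}
X_1=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\quad
X_2=\begin{bmatrix}0&i\\i&0\end{bmatrix},\quad
X_7=s\begin{bmatrix}i&0\\0&-i\end{bmatrix},\\
X_3=\sqrt y\,(1,0),\quad X_4=\sqrt y\,(i,0),\quad
X_5=\sqrt y\,(0,1),\quad X_6=\sqrt y\,(0,i).
\end{gather*}
The spinor is the third vector of the basis $\Psi_1,\ldots,\Psi_8$ in the usual
realization of $\Delta_7$ (see \cite{BFGK} or \cite[Section 2]{ACFH}). If $E_{ij}$
sends $\Psi_i$ to $\Psi_j$, $\Psi_j$ to $-\Psi_i$ and the other basis spinors to
zero, the vectors act as
\begin{align*}
X_1&= E_{18}+E_{27}-E_{36}-E_{45}, & X_2&=-E_{17}+E_{28}+E_{35}-E_{46},\\
X_3&=-E_{16}+E_{25}-E_{38}+E_{47}, & X_4&=-E_{15}-E_{26}-E_{37}-E_{48},\\
X_5&=-E_{13}-E_{24}+E_{57}+E_{68}, & X_6&= E_{14}-E_{23}-E_{58}+E_{67},\\
X_7&= E_{12}-E_{34}-E_{56}+E_{78}.
\end{align*}
We use these matrices only to read off that
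$X_i\cdot X_j\cdot X_k\cdot\Psi_3=\eps_{ijk}\Psi_3$ for the seven triples below:
\[
\begin{array}{c|ccccccc}
ijk&127&135&146&236&245&347&567\\ \hline
\eps_{ijk}&1&-1&-1&-1&1&1&-1\\
\kappa_{ijk}&2s&-y&-y&y&-y&sy&-sy
\end{array}
\]
The last two columns give $(X_3\cdot X_4+X_5\cdot X_6)\cdot\Psi_3=0$. So $\Psi_3$
is fixed by the isotropy group and defines an invariant spinor field.

The bottom row lists the non-zero values, for $i<j<k$, of the totally
skew-symmetric constants $\kappa_{ijk}=\beta([X_i,X_j],X_k)$. Indeed, brackets of
elements of $\C^2$ are block diagonal, so $\kappa$ vanishes on $\C^2$. Its other
values follow from $[X_1,X_2]=\frac2sX_7$ and from $[u,v]=uv$ for $u\in\su(2)$,
$v\in\C^2$. The proof below rests on the fact that the same seven triples occur
in both rows.

\begin{thm}[{\cite[Theorem 4.1]{AF03}}]\label{AW}
For all $s,y>0$ and $(p,q)\in\R^2$, equation \eqref{K} for $\Psi_3$ on
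$(N(1,1),g_{s,y})$ has a $10$-dimensional affine space of invariant solutions
$(\T,\F)$. Its members with $\F\cdot\Psi_3=0$ form a $9$-dimensional affine
subspace. If $4p\neq3q$, its members with $\T\cdot\Psi_3=0$ form a
$9$-dimensional affine subspace disjoint from the first. If $4p=3q$, there are no
such members. For $p\neq0$, the space contains every invariant solution.
\end{thm}

\begin{proof}
Put $w_i=1/\beta(X_i,X_i)$, so that $w_1=w_2=1$, $w_3=\ldots=w_6=1/y$ and
$w_7=1/s^2$. Then $g_{s,y}([X_i,X_j]_{\m},X_k)=\kappa_{ijk}w_k$, and Koszul's
formula, lifted to an invariant spinor, reads
\[
\nabla^g_{X_i}\Psi_3\ =\ \frac14\sum_{j<k}\kappa_{ijk}\,(w_j+w_k-w_i)\,
X_j\cdot X_k\cdot\Psi_3 .
\]
Extend $\eps$ skew-symmetrically. Whenever $\kappa_{ijk}\neq0$, we have
$X_j\cdot X_k\cdot\Psi_3=-\eps_{ijk}\,X_i\cdot\Psi_3$. Hence
$\nabla^g_X\Psi_3=S(X)\cdot\Psi_3$ with $S$ diagonal. In its trace the four
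triples not containing $7$ cancel:
\[
\tr S\ =\ -\frac14\sum_{\text{triples}}\eps_{ijk}\,\kappa_{ijk}\,(w_i+w_j+w_k)
\ =\ -\frac s2\Big(2+\frac1{s^2}\Big)-\frac{sy}2\Big(\frac2y+\frac1{s^2}\Big)
\ =\ -\frac{1+y+4s^2}{2s}.
\]
This is not zero. An $S^1$-invariant symmetric endomorphism of $\m$ consists of a
symmetric endomorphism of $\su(2)$ and a hermitian endomorphism of $\C^2$. The
corresponding invariant fields form a space $\A$ of dimension $6+4=10$, and
Corollary \ref{count} and Remark \ref{inv} give all assertions.
\end{proof}

\begin{NB}
The symmetry of $S$ means that the $\G_2$-structure of $\Psi_3$ is cocalibrated,
which is known from \cite[Section 8]{AF04}. For a one-parameter family of
metrics, such an endomorphism is computed in \cite[Example 5.4]{Ni}. The sum for
$\tr S$ is an instance of B\"ar's formula for the Dirac operator of a homogeneous
space \cite{Ba92}.
\end{NB}

\section{Solutions for the two exceptional couplings}\noindent
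Replacing $A$ by $A+f\,\Id$ changes the right side of \eqref{B} by
$8(4p-3q)f\,\Id$. So $4p=3q$ is exactly the coupling for which a multiple of
$\F_{\Id}$ can be added to the flux without changing the torsion. For
$(p,q)=(\frac34,1)$ and $S=\frac12\,\Id$, the solution of \eqref{B} is
\[
B\ =\ 7A-\Big(\tr A+\frac23\Big)\,\Id ,
\]
in agreement with the block matrices of \cite[Section 5]{AF03}.

The coupling $p=0$ is the only one for which Proposition \ref{alg} does not list
all solutions. Denote by $\T^c$ the solution belonging to $A=0$.

\begin{prop}
For $p=0$, the solutions of \eqref{Kalg} are the pairs $(\T^c+4q\,{*\F},\,\F)$,
where $\F$ is an arbitrary $4$-form.
\end{prop}

\begin{proof}
Since $\F$ and $*\F$ act alike, so do $X\wedge\F$ and $-X\haken{*\F}$, by
\eqref{Cl}. Thus $(\T,\F)$ is a solution if and only if $(\T-4q\,{*\F},\,0)$ is
one. Now use the uniqueness in Proposition \ref{alg}.
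\end{proof}

\begin{NB}
For $p=0$, the $\SU(2)$-invariant solutions of \eqref{Kalg} with $S=\frac12\,\Id$
and invariant $\Psi$ therefore form a space of dimension ten. The statement of
\cite[Proposition 2.1]{AF03} that the space of \emph{all} such solutions has
dimension seven thus requires $p\neq0$, and in that case it follows from Remark
\ref{inv}. The families of Theorems \ref{main} and \ref{AW} exist for every $(p,q)$.
\end{NB}

\end{document}
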